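\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Coefficientwise Hankel-total positivity of row-generating polynomials: an exact criterion of every order and counterexamples to conjectures of Sokal}
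\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu proved that the row-generating polynomials of an output matrix are coefficientwise Hankel-totally positive of order $r$ if the production matrix is binomial-totally positive of order $r$. We show that, for real exponential Riordan arrays, ordinary total positivity of order $r$ is enough. This comes from a necessary and sufficient condition, valid for every $r$, whose case $r=\infty$ is Zhu's recent cumulant lifting theorem.

We then give an obstruction to coefficientwise Hankel-total positivity and apply it to the polynomials $\psi_n(q,y)$ that count functional digraphs by cyclic vertices and components. They are known to be coefficientwise Hankel-totally positive in $y$ for each fixed $q\ge0$. We prove that there is no $y>0$ for which they have this property in $q$. This disproves Sokal's conjectures on ordered forests and on the joint positivity of $\psi_n(q,y)$, and the same argument disproves his conjecture on connected functional digraphs.
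\bigskip\\
\textbf{MSC:} 05A20; 05A15; 15B48; 44A60; 30E15
\medskip\\
\textbf{Keywords:} Hankel-total positivity; Production matrices; Exponential Riordan arrays; Mixed discriminants; Stieltjes moment sequences; Functional digraphs; Tree function
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Zhu24}, Zhu introduced binomial-total positivity of a production matrix and showed that it forces the row-generating polynomials of the output matrix to be coefficientwise Hankel-totally positive. His main applications were to exponential Riordan arrays. Very recently \cite{Zhu26}, he found a probabilistic criterion for real arrays of this kind. It concerns minors of all sizes at once and starts from Stieltjes moment sequences. With it he proved the conjecture of Sokal \cite{Sok23} that the polynomials counting functional digraphs by components are coefficientwise Hankel-totally positive. Sokal's stronger conjecture, in which cyclic vertices are also marked, was left open.

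This paper has two aims. The first is an exact criterion for each order $r$ separately (Theorem \ref{thm:exact}). For real exponential Riordan arrays it removes the word ``binomial'' from the hypothesis of Zhu's theorem (Theorem \ref{thm:production}). The second is to decide whether such results extend to the associated arrays with generating function $(1-qf(t))^{-y}$, as Sokal's stronger conjecture predicts when $f$ is the tree function. They do not: for a whole class of series $f$, and for every $y>0$, there are Hankel minors with a negative coefficient in $q$ (Theorem \ref{thm:associated} and Corollary \ref{cor:sokal}).

The rest of this section fixes definitions and recalls earlier results. Section \ref{sec:psd} derives Hankel-total positivity from positive semidefinite matrices, and Section \ref{sec:riordan} applies this to exponential Riordan arrays. Section \ref{sec:obstruction} proves the obstruction. Section \ref{sec:associated} applies it to associated arrays, forests and functional digraphs.

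\subsection{Total positivity}

Let $1\le r\le\infty$. A real matrix is \emph{totally positive of order $r$}, or TP$_r$, when it has no negative minor of size at most $r$. A matrix of real polynomials is \emph{coefficientwise} TP$_r$ when no such minor has a negative coefficient. We drop the index if $r=\infty$. A sequence $(a_n)_{n\ge0}$ is (coefficientwise) \emph{Hankel}-TP$_r$ when the matrix $[a_{i+j}]_{i,j\ge0}$ is (coefficientwise) TP$_r$.

For a real sequence the following three properties are equivalent \cite[Chapter 4]{Pin10}: it is Hankel-TP; it is a \emph{Stieltjes moment sequence}, that is, $a_n=\int_0^\infty x^n\,d\mu(x)$ for a positive measure $\mu$; both $[a_{i+j}]$ and $[a_{i+j+1}]$ are positive semidefinite.

For $h(t)=\sum_n h_nt^n$ we write $\Gamma(h)=[h_{i-j}]_{i,j\ge0}$. Coefficients with a negative index are always zero.

\subsection{Production matrices and exponential Riordan arrays}

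The \emph{output matrix} of a row-finite matrix $\bP$ is $\cO(\bP)=[(\bP^n)_{0k}]_{n,k\ge0}$, and $\bP$ is called its \emph{production matrix}. The \emph{row-generating polynomials} are $\sum_k(\bP^n)_{0k}\,q^k$.

\begin{thm}[{\cite{PSZ23}; see \cite[Theorem 2.1]{Zhu24}}]\label{thm:PSZ}
If $\bP$ is TP$_r$, then the zeroth column of $\cO(\bP)$ is Hankel-TP$_r$.
\end{thm}

Put $\bB_q=[\binom nk q^{n-k}]_{n,k\ge0}$. One calls $\bP$ \emph{binomial}-TP$_r$ if $\bB_q^{-1}\bP\bB_q$ is coefficientwise TP$_r$ in $q$. The main tool of \cite{Zhu24} is the next result, which holds over any partially ordered commutative ring.

\begin{thm}[{\cite[Theorem 2.4]{Zhu24}}]\label{thm:Zhu24}
If $\bP$ is binomial-TP$_r$, then the row-generating polynomials of $\cO(\bP)$ are coefficientwise Hankel-TP$_r$ in $q$.
\end{thm}

Let $g(t)=\sum_{n\ge0}g_nt^n/n!$ and $f(t)=\sum_{n\ge1}f_nt^n/n!$ be real formal power series with $g_0=1$ and $f_1\ne0$. The \emph{exponential Riordan array} $(g,f)$ has entries $\frac{n!}{k!}[t^n]\,gf^k$, so its row-generating polynomials $R_n(q)$ satisfy
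\begin{equation}\label{eq:egf}
\sum_{n\ge0}R_n(q)\frac{t^n}{n!}=g(t)e^{qf(t)}.
\end{equation}
Let $\bar f$ be the compositional inverse of $f$. By \cite{DFR09}, the production matrix of $(g,f)$ has entries
\begin{equation}\label{eq:prod}
p_{ij}=\frac{i!}{j!}\,(z_{i-j}+j\,a_{i-j+1}),
\end{equation}
where $A(t)=\sum_n a_nt^n=f'(\bar f(t))$ and $Z(t)=\sum_n z_nt^n=(g'/g)(\bar f(t))$. Passing from $\bP$ to $\bB_q^{-1}\bP\bB_q$ replaces $g$ by $ge^{qf}$, and hence $Z$ by $Z+qA$.

\section{Hankel-total positivity from positive semidefinite matrices}\label{sec:psd}

A matrix over $\R[q]$ is \emph{coefficientwise positive semidefinite} if it equals $\sum_m q^mX_m$ with every $X_m$ real, symmetric and positive semidefinite. For $p\times p$ matrices $X_0,\dots,X_{p-1}$, with rows and columns indexed by $0,\dots,p-1$, the (unnormalized) \emph{mixed discriminant} is
\[
\mathcal D(X_0,\dots,X_{p-1})=\sum_{\pi,\tau}\sgn(\pi)\sgn(\tau)\prod_{\ell=0}^{p-1}(X_\ell)_{\pi(\ell),\tau(\ell)},
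\]
where $\pi,\tau$ run over the permutations of $\{0,\dots,p-1\}$. We need two classical properties; see \cite{Bap89}.

\begin{lem}\label{lem:mixed}
Let $C,X_0,\dots,X_{p-1}$ be $p\times p$ matrices over $\R[q]$.
\begin{itemize}
\item[\rm(i)] $\mathcal D(CX_0C^{T},\dots,CX_{p-1}C^{T})=(\det C)^2\,\mathcal D(X_0,\dots,X_{p-1})$.
\item[\rm(ii)] If every $X_\ell$ is coefficientwise positive semidefinite, then $\mathcal D(X_0,\dots,X_{p-1})$ has nonnegative coefficients.
\end{itemize}
\end{lem}

\begin{proof}
The function $\mathcal D$ is multilinear, and at $X_\ell=v_\ell w_\ell^{T}$ it equals $\det(v_0,\dots,v_{p-1})\det(w_0,\dots,w_{p-1})$. This gives (i). In (ii), each $X_\ell$ is a sum of matrices $q^mvv^{T}$ with $v$ real.
\end{proof}

\begin{thm}\label{thm:psd}
Let $(a_n)_{n\ge0}$ be a sequence in $\R[q]$, let $p\ge1$, and put $H_m=[a_{i+j+m}]_{0\le i,j<p}$. Suppose that there is a $p\times p$ matrix $C$ over $\R[q]$, independent of $m$ and with $\det C\in\R$, such that
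\[
H_m=CK_mC^{T}\qquad(m\ge0)
\]
with every $K_m$ coefficientwise positive semidefinite. Then all $p\times p$ minors of $[a_{i+j}]_{i,j\ge0}$ have nonnegative coefficients.
\end{thm}

\begin{proof}
Let $\mathcal E$ be the $\R[q]$-linear map that sends the monomial $x^\alpha=x_0^{\alpha_0}\cdots x_{p-1}^{\alpha_{p-1}}$ to $a_{\alpha_0}\cdots a_{\alpha_{p-1}}$. For $I=\{i_0<\dots<i_{p-1}\}$ put $V_I=\det[x_\ell^{i_k}]_{k,\ell}$, and let $\Delta=V_{\{0,\dots,p-1\}}$ be the Vandermonde determinant. Expanding both determinants gives
\[
\mathcal E(V_IV_J)=p!\,\det[a_{i+j}]_{i\in I,\,j\in J}.
\]
The quotients $V_I/\Delta$ and $V_J/\Delta$ are Schur polynomials, so their coefficients are nonnegative \cite[Section 7.15]{Sta99}. Hence the minor is a nonnegative linear combination of the polynomials
\[
\mathcal E(x^\alpha\Delta^2)=\mathcal D(H_{\alpha_0},\dots,H_{\alpha_{p-1}})
=(\det C)^2\,\mathcal D(K_{\alpha_0},\dots,K_{\alpha_{p-1}}),
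\]
and Lemma \ref{lem:mixed} applies to each of them.
\end{proof}

The reduction to $x^\alpha\Delta^2$ by Schur polynomials is also the first step in \cite{Zhu26}. There it is followed by identities for Poisson processes, which need representing measures. Theorem \ref{thm:psd} uses only blocks of size $p$, and this is what gives results of finite order.

\section{Row-generating polynomials of exponential Riordan arrays}\label{sec:riordan}

Zhu \cite[Question 6.1]{Zhu24} asked for conditions under which the polynomials $R_n(q)$ in \eqref{eq:egf} are coefficientwise Hankel-TP. P\'etr\'eolle and Sokal \cite{PS21} and Zhu \cite{Zhu21} obtained order $r$ for special $g$ when $\Gamma(A)$ is TP$_r$. In \cite[Theorem 6.3]{Zhu24} this was extended to $g=\varphi(f)e^{\lambda f}$, where $A=\varphi\phi$ and both $\Gamma(\varphi)$ and $\Gamma(\phi)$ are TP$_r$. For real arrays and $r=\infty$ the best result is the following.

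\begin{thm}[{\cite[Section 1.2]{Zhu26}}]\label{thm:Zhu26}
The row-generating polynomials of $(g,f)$ are coefficientwise Hankel-TP for every Stieltjes moment sequence $(g_n)_{n\ge0}$ if and only if $(f_{n+1})_{n\ge0}$ is a Stieltjes moment sequence.
\end{thm}

\subsection{Main results for exponential Riordan arrays}

We show that the equivalence holds order by order.

\begin{thm}\label{thm:exact}
Let $1\le r\le\infty$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] The sequence $(f_{n+1})_{n\ge0}$ is Hankel-TP$_r$.
\item[\rm(ii)] The row-generating polynomials of $(1,f)$ are coefficientwise Hankel-TP$_r$.
\item[\rm(iii)] Whenever $(g_n)_{n\ge0}$ is Hankel-TP$_r$, the row-generating polynomials of $(g,f)$ are coefficientwise Hankel-TP$_r$.
\end{itemize}
\end{thm}

The condition on $g$ in (iii) is necessary, because $R_n(0)=g_n$. In terms of production matrices we obtain the following strengthening of Theorem \ref{thm:Zhu24}.

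\begin{thm}\label{thm:production}
Let $1\le r\le\infty$. If the production matrix of a real exponential Riordan array is TP$_r$, then its row-generating polynomials are coefficientwise Hankel-TP$_r$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Taking $g=1$ shows that (iii) implies (ii). For $g=1$ we have $R_{n+1}(q)=f_{n+1}q+O(q^2)$. So the coefficient of $q^p$ in a $p\times p$ minor of $[R_{i+j+1}(q)]$ is the corresponding minor of $[f_{i+j+1}]$, and (ii) implies (i).

Assume (i), let $(g_n)$ be Hankel-TP$_r$, and fix a finite $p\le r$. For $K\in\R[q][[t,u]]$, let $\langle K\rangle$ be the matrix of the coefficients of $t^iu^j$ with $0\le i,j<p$. Call $K$ \emph{positive} if $\langle K\rangle$ is coefficientwise positive semidefinite. This means that, modulo $t^p$ and $u^p$, the series $K$ is a finite sum of terms $q^mv(t)v(u)$ with $v\in\R[t]$. Hence sums and products of positive series are positive.

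If $h(t)=\sum_n h_nt^n/n!$, then $\langle h(t+u)\rangle=[h_{i+j}/(i!\,j!)]$. A contiguous block of size at most $r$ in a TP$_r$ Hankel matrix is symmetric and has nonnegative principal minors, so it is positive semidefinite. Therefore the series $g^{(k)}(t+u)$ for $k\ge0$ and $f^{(k)}(t+u)$ for $k\ge1$ are positive. So is
\[
\Theta(t,u)=f(t+u)-f(t)-f(u)=\sum_{i,j\ge1}f_{i+j}\frac{t^iu^j}{i!\,j!}.
\]
Since $tu$ divides $\Theta$, only finitely many terms of the exponential series contribute to $\langle e^{q\Theta}\rangle$, and $e^{q\Theta}$ is positive.

Define $G_0=g$ and $G_{m+1}=G_m'+qf'G_m$, so that $(ge^{qf})^{(m)}=G_me^{qf}$. By induction, $G_m$ is a sum of terms $q^\ell g^{(k_0)}f^{(k_1)}\cdots f^{(k_\ell)}$ with $k_1,\dots,k_\ell\ge1$. Thus $G_m(t+u)$ is positive. Now
\[
\sum_{i,j\ge0}R_{i+j+m}(q)\frac{t^iu^j}{i!\,j!}
=e^{qf(t)}\cdot G_m(t+u)\,e^{q\Theta(t,u)}\cdot e^{qf(u)}.
\]
Comparing coefficients, we get
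\[
[R_{i+j+m}(q)]_{0\le i,j<p}=C\,\big\langle G_m(t+u)\,e^{q\Theta}\big\rangle\,C^{T},
\]
where $C$ is the leading $p\times p$ block of $\diag(0!,1!,\dots)\,\Gamma(e^{qf})$. This matrix does not depend on $m$, and $\det C=\prod_{i<p}i!$. Theorem \ref{thm:psd} gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:production}]
By Theorem \ref{thm:PSZ}, $(g_n)$ is Hankel-TP$_r$. By \eqref{eq:prod}, the matrix $[z_{i-j}+ja_{i-j+1}]$ is TP$_r$. For $N\ge1$, its entry in position $(i+N-1,j+N)$ is $z_{i-j-1}+(j+N)a_{i-j}$. Dividing by $N$ and letting $N\to\infty$, we see that $\Gamma(A)$ is TP$_r$. In particular $f_1=a_0>0$.

The array $(f'/f_1,f)$ has $Z=A'$, so its production matrix is $[\frac{(i+1)!}{j!}a_{i+1-j}]$. This is a positively rescaled submatrix of $\Gamma(A)$, hence TP$_r$. By Theorem \ref{thm:PSZ} the zeroth column $(f_{n+1}/f_1)$ is Hankel-TP$_r$. Now apply Theorem \ref{thm:exact}.
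\end{proof}

\subsection{Examples}

\begin{ex}[Total positivity is strictly weaker than binomial-total positivity]
The array $(e^t,t/(1-t))$ has $A=(1+t)^2$ and $Z=1$. Its production matrix $\bP$ is tridiagonal, with $p_{i,i-1}=i(i-1)$, $p_{ii}=2i+1$ and $p_{i,i+1}=1$. The matrix $\bP-I$ is a rescaled submatrix of $\Gamma((1+t)^2)$ bordered by a zero column, so it is TP. Adding $I$ to a tridiagonal TP matrix leaves it TP. Hence Theorem \ref{thm:production} applies with $r=\infty$. But rows $1,2$ and columns $0,1$ of $\bB_q^{-1}\bP\bB_q$ give the minor
\[
\begin{vmatrix}2q&3+q\\2q&2+4q\end{vmatrix}=6q^2-2q,
\]
so $\bP$ is not even binomial-TP$_2$.
\end{ex}

\begin{ex}[A case of finite order]
Let $f'(t)=e^{t+t^2/2}$. Then $(f_{n+1})=(1,1,2,4,10,26,\dots)$ counts involutions. It is log-convex \cite{BC96}, hence Hankel-TP$_2$. So the row-generating polynomials of $(g,f)$ are coefficientwise Hankel-TP$_2$ for every positive log-convex $(g_n)$. Theorem \ref{thm:Zhu26} does not apply, since $\det[f_{i+j+2}]_{0\le i,j\le2}=-4$. Nor does Theorem \ref{thm:Zhu24}, since $A=1+t+t^2/2-t^3/6+\cdots$.
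\end{ex}

\begin{ex}[The coefficients must be real]
Theorem \ref{thm:exact} does not extend to coefficients in $\R[\lambda]$. Take $g=1/(1-\lambda t)$ and $f=-\log(1-t)$. Both $g_n=n!\,\lambda^n$ and $f_{n+1}=n!$ are coefficientwise Hankel-TP. The cumulants of $ge^{qf}$ are $\kappa_n=(n-1)!\,(q+\lambda^n)$, and
\[
\det[R_{i+j}(q)]_{0\le i,j\le2}=\kappa_2\kappa_4-\kappa_3^2+2\kappa_2^3
\]
contains the term $-8q\lambda^3$.
\end{ex}

We do not know whether Theorem \ref{thm:production} has such an extension.

\begin{ques}
Does Theorem \ref{thm:production} hold for exponential Riordan arrays whose production matrix has polynomial entries and is coefficientwise TP$_r$?
\end{ques}

\section{An obstruction to coefficientwise Hankel-total positivity}\label{sec:obstruction}

A polynomial $D$ with nonnegative coefficients satisfies $D(-q_0)\le D(q_0)$ for $q_0>0$. We shall violate this inequality with a large Hankel minor. The guiding principle is the classical one that Hankel determinants grow with the spread of the underlying measure \cite[Chapter XVI]{Sze75}. Here an exponential tail on the negative axis, however fast it decays, will eventually make them much larger.

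\begin{thm}\label{thm:obstruction}
Let $(Q_n(q))_{n\ge0}$ be a sequence in $\R[q]$ and let $q_0,c,s>0$. Assume the following.
\begin{itemize}
\item[\rm(a)] $(Q_n(q_0))_{n\ge0}$ is a Stieltjes moment sequence, and $\sum_nQ_n(q_0)t^n/n!$ converges for $0\le t<c$.
\item[\rm(b)] There are an integer $n_0\ge0$ and a measurable function $W:\R\to\R$ such that
\[
Q_n(-q_0)=\int_{\R}x^nW(x)\,dx\qquad(n\ge n_0),
\]
the integrals being absolutely convergent. Moreover, for all $b>c$ and $d>s$,
\[
\liminf_{x\to+\infty}e^{bx}W(x)>0,\qquad \liminf_{x\to+\infty}e^{dx}W(-x)>0.
\]
\end{itemize}
Let $M\ge2$ be an integer with $(M+3)c>4s$, and put
\[
D_k(q)=\det[Q_{i+j+2k}(q)]_{0\le i,j<Mk}.
\]
Then $D_k(-q_0)>D_k(q_0)$ for all sufficiently large $k$. In particular, $D_k(q)$ then has a negative coefficient.
\end{thm}

The function $W$ may take negative values on a bounded set. The shift by $2k$ is there to make that set negligible.

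We use the Laguerre polynomials $L_j(x)=\sum_i\binom ji(-x)^i/i!$, which are orthonormal for $e^{-x}dx$ on $[0,\infty)$. They satisfy
\begin{equation}\label{eq:Lbounds}
|L_j(x)|\le e^{x/2}\quad(x\ge0),\qquad |L_j(x)|\le2^je^{|x|}\quad(x\in\R).
\end{equation}
The first bound is \cite[(7.21.3)]{Sze75}, and the second is clear from the sum. The norms of the generalized Laguerre polynomials \cite[Section 5.1]{Sze75} give, for $a>0$ and integers $\alpha\ge0$,
\begin{equation}\label{eq:E}
E_N(\alpha,a):=\det\Big[\int_0^\infty x^{i+j+\alpha}e^{-ax}dx\Big]_{0\le i,j<N}
=a^{-N(N+\alpha)}\prod_{j=0}^{N-1}j!\,(j+\alpha)!.
\end{equation}
We also use that $\det X\ge\det Y$ when $Y$ and $X-Y$ are positive semidefinite.

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Since $(M+3)c>4s$, we can fix $0<a<c<b$ and $d>s$ such that
\[
\theta:=\Big(\frac{(M+3)\,b}{4d}\Big)^{3}\Big(\frac ab\Big)^{M(M+2)}>1.
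\]
Write $N=Mk$ and assume $2k\ge n_0$. Throughout, $p$ is a real polynomial of degree less than $N$, and $C_1,C_2$ are constants independent of $k$ and $p$.

\medskip
\emph{Step 1: an upper bound at $q_0$.}
Let $\mu$ be a measure on $[0,\infty)$ with moments $Q_n(q_0)$. By (a) and monotone convergence, $\int e^{ax}d\mu<\infty$. Expand $x^kp(x)=\sum_{j<N+k}\xi_jL_j(ax)$. By \eqref{eq:Lbounds} and the Cauchy--Schwarz inequality, for $x\ge0$,
\[
x^{2k}p(x)^2\le(N+k)\,e^{ax}\sum_j\xi_j^2
=a(N+k)\,e^{ax}\int_0^\infty v^{2k}p(v)^2e^{-av}dv.
\]
Integrating against $\mu$ gives an inequality between two positive semidefinite quadratic forms in $p$. Taking determinants,
\begin{equation}\label{eq:upper}
D_k(q_0)\le\big(C_1(N+k)\big)^N E_N(2k,a).
\end{equation}

\medskip
\emph{Step 2: replacing $W$ by a positive weight.}
Let $V(x)=e^{-bx}$ for $x\ge0$ and $V(x)=e^{-d|x|}$ for $x<0$, and put
\[
\|p\|^2=\int_\R x^{2k}p(x)^2V(x)\,dx.
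\]
By (b) there are $\kappa,\rho>0$ with $W(x)\ge\kappa V(x)$ for $|x|\ge\rho$. As $|x|^{n_0}W(x)$ is integrable,
\begin{equation}\label{eq:error}
\int_\R x^{2k}p^2W\,dx\ge\kappa\|p\|^2-C_2\,\rho^{2k}\max_{|x|\le\rho}p(x)^2.
\end{equation}
To bound the maximum, expand $p(x)=\sum_{j<N}\eta_jL_j(b(x-N))$. Then
\[
\sum_j\eta_j^2=b\,e^{bN}\int_N^\infty p(x)^2e^{-bx}dx\le b\,e^{bN}N^{-2k}\|p\|^2.
\]
By the second bound in \eqref{eq:Lbounds}, for $|x|\le\rho$,
\[
p(x)^2\le N4^Ne^{2b(N+\rho)}\sum_j\eta_j^2\le b\,e^{2b\rho}N(4e^{3b})^N N^{-2k}\|p\|^2.
\]
Since $N=Mk$, the quantity $N(4e^{3b})^N(\rho/N)^{2k}$ tends to $0$ as $k\to\infty$. So for large $k$ the right side of \eqref{eq:error} is at least $\frac\kappa2\|p\|^2$ for every $p$. Hence
\begin{equation}\label{eq:reduce}
D_k(-q_0)\ge\Big(\frac\kappa2\Big)^N\det\Big[\int_\R x^{i+j+2k}V(x)\,dx\Big]_{0\le i,j<N}.
\end{equation}

\medskip
\emph{Step 3: the gain from the negative axis.}
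By Heine's formula \cite[Section 2.2]{Sze75}, the determinant in \eqref{eq:reduce} equals
\[
\frac1{N!}\int_{\R^N}\prod_{i<j}(x_i-x_j)^2\prod_{i=1}^N x_i^{2k}V(x_i)\,dx_i.
\]
The integrand is nonnegative, so we may keep only the $\binom Nk$ orthants in which exactly $k$ coordinates are negative. If $x_i>0>x_j$, then $(x_i-x_j)^2\ge x_i^2$. After using this bound for all such pairs, the integral factors, and each positive coordinate has gained a factor $x_i^{2k}$. By Heine's formula again, the determinant is at least $E_{N-k}(4k,b)\,E_k(2k,d)$.

From \eqref{eq:E}, cancelling factorials,
\begin{align*}
\frac{E_{N-k}(4k,b)\,E_k(2k,d)}{E_N(2k,b)}
&=\Big(\frac bd\Big)^{3k^2}\prod_{j=0}^{k-1}\frac{(N+2k+j)!}{(N-k+j)!}\cdot\frac{j!}{(3k+j)!}\\
&=\Big(\frac bd\Big)^{3k^2}\prod_{j=0}^{k-1}\prod_{i=1}^{3k}\Big(1+\frac{N-k}{i+j}\Big)
\ \ge\ \Big(\frac{(M+3)\,b}{4d}\Big)^{3k^2},
\end{align*}
because $i+j\le4k$. Also $E_N(2k,b)=(a/b)^{M(M+2)k^2}E_N(2k,a)$. Therefore
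\begin{equation}\label{eq:lower}
D_k(-q_0)\ge(\kappa/2)^N\,\theta^{k^2}E_N(2k,a).
\end{equation}
The prefactor in \eqref{eq:upper} is $e^{O(k\log k)}$, while that in \eqref{eq:lower} is $\theta^{k^2}e^{O(k)}$ with $\theta>1$. This proves the theorem.
\end{proof}

\section{Row-generating polynomials of associated arrays}\label{sec:associated}

Zhu \cite[Theorem 6.8]{Zhu24} also studied the polynomials with exponential generating function $(1-qf(t))^{-y}$. For $y=1$ they are the row-generating polynomials of $(1,f)\diag(k!)$. When $\Gamma(A)$ is TP, he proved that they form a Stieltjes moment sequence for all fixed $q,y\ge0$. By Theorem \ref{thm:Zhu26}, this can be made coefficientwise in $y$. We now show that in general it cannot be made coefficientwise in $q$.

\subsection{Main result for associated arrays}

Define polynomials $Q_n(q,y)$ by
\begin{equation}\label{eq:Q}
\sum_{n\ge0}Q_n(q,y)\frac{t^n}{n!}=\frac{f'(t)}{(1-qf(t))^{y+1}}.
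\end{equation}
The coefficient of $t^{n+1}/(n+1)!$ in $(1-qf)^{-y}$ is $qy\,Q_n(q,y)$, and in $-\log(1-qf)$ it is $q\,Q_n(q,0)$.

\begin{definition}
Let $c,s>0$. We call $f$ \emph{$(c,s)$-admissible} if the following hold.
\begin{itemize}
\item[(1)] $f(t)=\int_{[0,1/c]}\frac{t}{1-ut}\,d\sigma(u)$ for a finite positive measure $\sigma$ whose support contains $1/c$.
\item[(2)] The restriction of $f$ to $\im t>0$ extends continuously to a neighbourhood of $c$ in $\im t\ge0$.
\item[(3)] $f(-s)=-f(c)$.
\end{itemize}
\end{definition}

By (1), $f$ is holomorphic on $\C\setminus[c,\infty)$, its Taylor series has radius of convergence $c$, and $f'>0$ on $(-\infty,c)$. Also
\begin{equation}\label{eq:Imf}
\im f(t)=\im t\int\frac{d\sigma(u)}{|1-ut|^2}.
\end{equation}

\begin{thm}\label{thm:associated}
Let $f$ be $(c,s)$-admissible, let $M\ge2$ be an integer with $(M+3)c>4s$, and fix a real number $y\ge0$. Then for all sufficiently large $k$, the polynomial
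\[
\det[Q_{i+j+2k}(q,y)]_{0\le i,j<Mk}\in\R[q]
\]
has a negative coefficient. In particular, no tail of the sequence $(Q_n(q,y))_{n\ge0}$ is coefficientwise Hankel-TP in $q$.
\end{thm}

\begin{proof}
We verify the hypotheses of Theorem \ref{thm:obstruction} with $q_0=1/f(c)$.

\medskip
\emph{Hypothesis (a).}
The sequence $f_{n+1}=(n+1)!\int u^nd\sigma$ is a product of two Stieltjes moment sequences, so it is one too. By Theorem \ref{thm:exact}, the coefficients of $t^n/n!$ in $f'e^{vq_0f}$ form a Stieltjes moment sequence for each $v\ge0$. Averaging against $v^ye^{-v}dv/\Gamma(y+1)$ shows the same for $(Q_n(q_0,y))_n$. For $|t|<c$ we have $|f(t)|\le f(|t|)<1/q_0$, so the series \eqref{eq:Q} converges there when $q=q_0$.

\medskip
\emph{Hypothesis (b): the function $W$.}
Let $\Omega=\C\setminus\big((-\infty,-s]\cup[c,\infty)\big)$. By (3) and \eqref{eq:Imf}, $1+q_0f$ is positive on $(-s,c)$ and nonreal on the rest of $\Omega$. So
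\[
B(t)=f'(t)\,(1+q_0f(t))^{-y-1},
\]
with the principal branch, is holomorphic on $\Omega$, and $Q_n(-q_0,y)=B^{(n)}(0)$.

Suppose that $|t|\ge1$ and $|\im t|\ge|t|/2$. For real $u$ we have $|1-ut|\ge|\im t|/|t|\ge1/2$, so $f'(t)=\int(1-ut)^{-2}d\sigma$ is bounded. By \eqref{eq:Imf}, $|\im f(t)|$ is at least a positive constant times $1/|t|$. Hence $B(t)=O(|t|^{y+1})$ in this region.

Let $\gamma_+$ consist of the two rays $c/2+e^{\pm i\pi/4}[0,\infty)$, and $\gamma_-$ of the two rays $-s/2+e^{\pm3i\pi/4}[0,\infty)$. Orient both so that $\im t$ increases. For $n>y+1$, Cauchy's formula and the growth bound give
\[
Q_n(-q_0,y)=\frac{n!}{2\pi i}\Big(\int_{\gamma_+}-\int_{\gamma_-}\Big)\frac{B(t)}{t^{n+1}}\,dt.
\]
For $x>0$ define
\[
W(x)=\frac1{2\pi i}\int_{\gamma_+}B(t)e^{-xt}dt,\qquad
W(-x)=\frac1{2\pi i}\int_{\gamma_-}B(t)e^{xt}dt.
\]
These numbers are real, since $B(\bar t)=\overline{B(t)}$. We have $n!\,t^{-n-1}=\int_0^\infty x^ne^{-xt}dx$ on $\gamma_+$, and $-n!\,t^{-n-1}=\int_0^\infty(-x)^ne^{xt}dx$ on $\gamma_-$. On both contours $|\re t|\ge|t|/\sqrt2$, so Fubini's theorem applies for $n>y+1$. It gives
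\[
Q_n(-q_0,y)=\int_\R x^nW(x)\,dx,
\]
with absolute convergence.

\medskip
\emph{Hypothesis (b): the negative tail.}
The function $1+q_0f$ has a simple zero at $-s$, with positive derivative. So near $-s$ we have $B(t)=(t+s)^{-y-1}\varphi(t)$, with $\varphi$ holomorphic and $\varphi(-s)>0$. For a small $\delta>0$, deform $\gamma_-$ into a loop that runs from $-s-\delta-i0$ around $-s$ to $-s-\delta+i0$, together with the rays $-s-\delta+e^{\pm3i\pi/4}[0,\infty)$. As $x\to+\infty$ the rays contribute $O(e^{-(s+\delta)x})$. In the loop integral, substitute $t=-s+\tau/x$ and use Hankel's formula
\[
\frac1{2\pi i}\int_{-\infty}^{(0+)}\tau^{-y-1}e^{\tau}d\tau=\frac1{\Gamma(y+1)}.
\]
This is Watson's lemma for loop integrals \cite[Chapter 4]{Olv74}, and it yields
\[
W(-x)\sim\frac{\varphi(-s)}{\Gamma(y+1)}\,x^ye^{-sx}\qquad(x\to+\infty).
\]
So $e^{dx}W(-x)\to+\infty$ for every $d>s$.

\medskip
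\emph{Hypothesis (b): the positive tail.}
Let $\Phi(w)=\int_0^w(1+q_0v)^{-y-1}dv$ on $\C\setminus(-\infty,-1/q_0]$, and let $H=\Phi\circ f$. Then $H'=B$ on $\Omega$, and $H$ grows at most polynomially in the region considered above. Integrating by parts,
\[
W(x)=\frac{x}{2\pi i}\int_{\gamma_+}H(t)e^{-xt}dt\qquad(x>0).
\]
Near $f(c)$ the function $\Phi$ is real on the real axis and has positive derivative. So $\im\Phi(w)$ has the same sign as $\im w$ in a small disc around $f(c)$. By (2), we can choose $\delta>0$ such that $f$ is continuous on $\{|t-c|\le2\delta,\ \im t\ge0\}$ and maps this set into that disc. Then
\[
h(t)=\im H(t+i0)
\]
is continuous and nonnegative on $[c,c+\delta]$, and it vanishes only where $f(t+i0)$ is real.

The function $h$ cannot vanish identically on an interval $[c,c+\varepsilon]$ with $\varepsilon>0$. Otherwise, by the reflection principle, $f$ would continue holomorphically to a neighbourhood of $c$. This contradicts Pringsheim's theorem, as $f$ has nonnegative Taylor coefficients and radius of convergence $c$.

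Deform $\gamma_+$ into the two sides of $[c,c+\delta]$ and the rays $c+\delta+e^{\pm i\pi/4}[0,\infty)$. For $x\ge1$ we get
\[
\frac{W(x)}x=\frac1\pi\int_c^{c+\delta}h(t)e^{-xt}dt+O\big(e^{-(c+\delta)x}\big).
\]
For $0<\varepsilon<\delta$, the integral is at least $e^{-(c+\varepsilon)x}\int_c^{c+\varepsilon}h(t)\,dt$, which dominates the error term. Hence $e^{bx}W(x)\to+\infty$ for every $b>c$. Theorem \ref{thm:obstruction} now applies.
\end{proof}

\begin{rem}
Condition (1) alone is not enough. It holds for $f=t/(1-t)$, which is unbounded at $c=1$, and here $Q_n(q,1)=(n+1)!\,(1+q)^n$ is coefficientwise Hankel-TP.
\end{rem}

\subsection{Ordered forests and functional digraphs}

Let $\cT(t)=\sum_{n\ge1}n^{n-1}t^n/n!$ be the tree function. Give a functional digraph on $[n]$ the weight $q$ for each cyclic vertex and $y$ for each component, and let $\psi_n(q,y)$ be the total weight. Then \cite{Sok23}
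\[
\sum_{n\ge0}\psi_n(q,y)\frac{t^n}{n!}=(1-q\cT(t))^{-y}.
\]
The polynomial $F_n^{ord}(q)=\psi_n(q,1)$ counts ordered forests of rooted trees on $[n]$ by their number of trees. The polynomial $\psi^Y_{n,1}(q)=[y]\,\psi_n(q,y)$ counts connected functional digraphs by cyclic vertices.

\begin{conj}[{Sokal \cite[Conjectures 6.7 and 6.10(b),(c)]{Sok23}; see \cite[Conjectures 6.13 and 6.17]{Zhu24}}]\label{conj:sokal}
\leavevmode
\begin{itemize}
\item[\rm(i)] $(F_n^{ord}(q))_{n\ge0}$ is coefficientwise Hankel-TP in $q$.
\item[\rm(ii)] $(\psi_n(q,y))_{n\ge0}$ is coefficientwise Hankel-TP in $(q,y)$.
\item[\rm(iii)] $(\psi^Y_{n+1,1}(q))_{n\ge0}$ is coefficientwise Hankel-TP in $q$.
\end{itemize}
\end{conj}

Zhu showed that all three are Stieltjes moment sequences at nonnegative values of the variables \cite[Propositions 6.15 and 6.18]{Zhu24}. He later showed that (ii) holds coefficientwise in $y$ for each fixed $q\ge0$ \cite[Theorem 1.3]{Zhu26}.

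\begin{cor}\label{cor:sokal}
All three parts of Conjecture \ref{conj:sokal} are false. More precisely, fix any $y>0$. For all sufficiently large $k$, each of
\[
\det[\psi_{i+j+2k+1}(q,y)]_{0\le i,j<27k}
\qquad\text{and}\qquad
\det[\psi^Y_{i+j+2k+1,1}(q)]_{0\le i,j<27k}
\]
has a negative coefficient as a polynomial in $q$.
\end{cor}

\begin{proof}
We claim that $\cT$ is $(1/e,e)$-admissible. Put $\chi(v)=\frac{\sin v}{v}e^{v\cot v}$. Then $0<\chi\le e$ on $(0,\pi)$ and $\chi(0+)=e$. By \cite[Corollary 2.4]{KJC12},
\[
\frac{n^n}{n!}=\frac1\pi\int_0^\pi\chi(v)^n\,dv\qquad(n\ge1).
\]
Hence
\[
[t^{n+1}]\,\cT(t)=\frac{(n+1)^n}{(n+1)!}=\frac1\pi\int_0^\pi\!\int_0^{\chi(v)}u^n\,du\,dv,
\]
which gives (1) with $c=1/e$. Near $1/e$ there is a convergent expansion $\cT(t)=1-\sqrt{2(1-et)}+\cdots$ in powers of $\sqrt{1-et}$ \cite{CGHJK96}. This gives (2) and $\cT(1/e)=1$. The identity $\cT e^{-\cT}=t$ persists on $(-\infty,1/e)$, and the only real solution of $we^{-w}=-e$ is $w=-1$. So $\cT(-e)=-1$, which is (3).

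Since $4e^2<30$, Theorem \ref{thm:associated} applies with $M=27$. It remains to recall that $\psi_{n+1}(q,y)=qy\,Q_n(q,y)$ and $\psi^Y_{n+1,1}(q)=q\,Q_n(q,0)$. The case $y=1$ refutes (i), and therefore also (ii).
\end{proof}

\begin{rem}
The other assertions in Conjectures 6.7--6.10 of \cite{Sok23} were proved in \cite{Zhu24,Zhu26}, so these four conjectures are now completely decided. One of them says that $(F_n^{ord}(q)/n!)_{n\ge0}$ is coefficientwise Hankel-TP \cite[Proposition 6.15]{Zhu24}. Thus multiplication by $n!$ does not preserve coefficientwise Hankel-total positivity.
\end{rem}

Our proof gives no explicit value of $k$, and the following remains open.

\begin{ques}
What is the largest $r$ for which $(\psi_n(q,y))_{n\ge0}$ is coefficientwise Hankel-TP$_r$ in $(q,y)$?
\end{ques}

\subsection{A totally positive production matrix}

The next example shows that Theorem \ref{thm:production} does not survive a diagonal rescaling of the array, even if one knows the Stieltjes moment property at every $q\ge0$.

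\begin{cor}\label{cor:simple}
Let $\bP=[p_{ij}]_{i,j\ge0}$, where $p_{ij}=j$ for $j\le i+1$ and $p_{ij}=0$ otherwise. Then $\bP$ is TP, and the row-generating polynomials of $\cO(\bP)$ form a Stieltjes moment sequence for each $q\ge0$. They are not coefficientwise Hankel-TP in $q$.
\end{cor}

\begin{proof}
Let $f(t)=1-\sqrt{1-2t}$, so that $A=1/(1-t)$. By \eqref{eq:prod}, the production matrix of $(1,f)\diag(k!)$ is $[j\,a_{i-j+1}]=\bP$. It is the product of the TP matrix $\Gamma(A)$ and the matrix with $1,2,3,\dots$ on the superdiagonal and zeros elsewhere, so it is TP. The row-generating polynomials have exponential generating function $1/(1-qf)$, and the Stieltjes moment property is \cite[Theorem 6.8(ii)]{Zhu24}.

The coefficient of $t^{n+1}$ in $f$ is $2^{-n}$ times the $n$th Catalan number, which is the $n$th moment of the measure $\frac1\pi\sqrt{(2-u)/u}\,du$ on $[0,2]$. Moreover $f(1/2)=1=-f(-3/2)$. So $f$ is $(1/2,3/2)$-admissible, and Theorem \ref{thm:associated} applies with $y=1$ and $M=10$.
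\end{proof}

\subsection{The generalized Jacobi-Stirling triangle}

We end with a conjecture that fails for an elementary reason. Let
\[
JS_{n,k}=JS_{n-1,k-1}+(xk^2+yk)\,JS_{n-1,k},\qquad JS_{0,k}=\delta_{0k}.
\]
In \cite[Section 5.2]{Zhu24} it is proved that the polynomials $\sum_kk!\,JS_{n,k}q^k$ are coefficientwise Hankel-TP in $(x,y,q)$, and the same is conjectured for $J_n(q)=\sum_kJS_{n,k}q^k$. A direct computation from the recurrence gives
\[
\det[J_{i+j}(q)]_{0\le i,j\le2}=2(x+y)(2x+y)(3x+y)\,q^3-4x^2q^4.
\]
So this conjecture is false. If $x>0$ and $q$ is large, $(J_n(q))_{n\ge0}$ is not even a Stieltjes moment sequence.

\end{document}
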